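\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Uc}{\mathcal U}
\newcommand{\LF}{\mathfrak L}
\newcommand{\tF}{\mathfrak t}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Ellipsoids and Neumann--Poincar\'e eigenvalues]{Local determination of ellipsoids by finitely many Neumann--Poincar\'e eigenvalues}
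\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost every ellipsoid in $\R^3$, however eccentric, is determined up to dilation by finitely many eigenvalues of the Neumann--Poincar\'e operator among the nearby Lipschitz bodies with the same planes of symmetry. We obtain a stability estimate of optimal order.
\end{abstract}
\maketitle

\section{Introduction}

The eigenvalues of the Neumann--Poincar\'e (NP) operator give the material constants at which a small body has a plasmonic resonance. They depend only on the shape of the body, and much of the recent work on them asks what they reveal about this shape. For smooth surfaces in $\R^3$, Y.~Miyanishi \cite{M} found a Weyl law whose coefficient involves the Willmore energy and the Euler characteristic. Positive and negative eigenvalues were treated separately in \cite{MR}. G.~Rozenblum \cite{Roz} extended such asymptotics to polynomially compact pseudodifferential operators, among them the NP operator of elasticity.

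Far less is known about the inverse problem, that of recovering the body from the spectrum. In dimension three, the ball is recognized among smooth bodies by its Weyl coefficient \cite{M}. M.~Colbrook and S.~Sadeghi \cite{CS} recently showed that it is also the only minimizer of the largest nontrivial eigenvalue. The planar inverse problem is studied in \cite{AC}. Both three-dimensional arguments rest on an extremal property. No such property is known for a long or a flat ellipsoid, whose three dipolar eigenvalues are not the three largest ones.

We prove a uniqueness theorem that does not require the body to be nearly round. It covers almost every triaxial ellipsoid, every prolate spheroid, and every oblate spheroid except for countably many ratios of the axes. Suppose that a body is close to such an ellipsoid in the Lipschitz norm and has the same planes of symmetry. Suppose also that its NP spectrum outside a fixed neighborhood of zero is contained in that of the ellipsoid. Then it is a dilation of the ellipsoid. Only finitely many eigenvalues are used, their multiplicities play no role, and the competing body may have edges and corners. Without the symmetry, the whole deviation from the ellipsoid is controlled by finitely many moments of its asymmetric part.

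The proof has two ingredients. The first is the completeness of the shape derivatives of the eigenvalues in the class of symmetric deformations. The formula for these derivatives is due to D.~Grieser \cite{Gr}. The use of a complete system of squared eigenfunctions, together with a symmetry assumption, goes back to G.~Borg \cite{Borg}. Completeness by itself gives only infinitesimal rigidity, of the kind obtained for the Laplacian in an ellipse by H.~Hezari and S.~Zelditch \cite{HZ}; see also \cite{DKW}. It does not exclude nearby isospectral bodies whose boundaries oscillate faster and faster.

These are excluded by the second ingredient. E.~Martensen \cite{Mar} discovered that the $2n+1$ eigenvalues of degree $n$ of an ellipsoid always add up to $\frac12$. At the ball, this sum is known to be stationary under all deformations \cite{AKMU}. We show that Martensen's identity is a case of equality in a trace inequality valid for \emph{every} body. For $n=1$ this is the classical fact that the depolarization tensor has trace one, cf.\ \cite{CS}; for larger $n$ we use quaternionic polynomials. By the symbol calculation in \cite{M,MR}, all eigenvalues of a sufficiently high degree are positive. For such a degree, the inequality forces a rapidly oscillating deformation to move at least one of them.

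The result falls short of a full solution of the inverse problem for ellipsoids. It is local, it needs the symmetry for uniqueness, it leaves out a null set of ellipsoids, and it concerns the electrostatic operator only.

\section{General setting}

All functions are real valued unless stated otherwise. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with connected boundary and outward unit normal $\nu$. The NP operator
\[
 K_\Omega u(x)=\frac1{4\pi}\,\mathrm{p.v.}\!\int_{\pd\Omega}\frac{(y-x)\cdot\nu(y)}{|x-y|^3}\,u(y)\,dS(y)
\]
is considered in $H^{1/2}(\pd\Omega)$. It is self-adjoint for an equivalent scalar product, and $K_\Omega1=\frac12$, see \cite{KPS}. Its spectrum $\sigma(\Omega)\subset[-\frac12,\frac12]$ is invariant under similarities.

Let $A=\mathrm{diag}(a_1,a_2,a_3)$ with $a_j>0$, and let $E=\{x:|A^{-1}x|<1\}$. We identify $\pd E$ with the unit sphere $S^2$ by $x=A\theta$, and put $\omega(\theta)=|A^{-1}\theta|$. Then
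\begin{equation}\label{geom}
 \nu=\omega^{-1}A^{-1}\theta,\qquad x\cdot\nu=\omega^{-1},\qquad dS=\det A\;\omega\,d\theta .
\end{equation}
Bodies close to $E$ are written as
\[
 \Omega_f=\{\rho A\theta:\ \theta\in S^2,\ 0\le\rho<1+f(\theta)\}.
\]
We denote by $\|f\|_{\Lip}$ the sum of $\sup|f|$ and the Lipschitz constant of $f$, and by $\|f\|_s$ the norm in $H^s(S^2)$. A dilation replaces $1+f$ by a constant multiple of it, so the scale can be fixed by the condition
\begin{equation}\label{scale}
 \int_{S^2}f\,\omega^{-2}\,d\theta=0 .
\end{equation}
For $0<\delta\le\frac12$ we measure the deviation of the spectrum by
\[
 \eta_\delta(f)=\sup\{\dist(\lambda,\sigma(E)):\ \lambda\in\sigma(\Omega_f),\ |\lambda|\ge\delta\}.
\]

We attach to $E$ a finite group $\Gc$. If the $a_j$ are distinct, $\Gc$ is generated by the reflections in the three co-ordinate planes. If $E$ is a spheroid, we number the axes so that $a_1=a_2$, and $\Gc$ is the smaller group generated by $x\mapsto-x$ and the reflection in the plane $x_3=0$. Let $f^{\Gc}$ be the average of $f$ over $\Gc$. Let $P_N$ be the projection onto the spherical harmonics of degree at most $N$.

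An ellipsoid will be called \emph{nondegenerate} if it satisfies two conditions stated in Section \ref{complete}. The following ellipsoids are shown there to be nondegenerate:
\begin{enumerate}
\item all prolate spheroids;
\item all oblate spheroids, except for at most countably many values of $a_3/a_1$;
\item all triaxial ellipsoids, except for a set of triples $(a_1,a_2,a_3)$ of measure zero and of the first category.
\end{enumerate}

\begin{theorem}\label{main}
Let $E$ be nondegenerate. There exist $\kappa,\delta,C>0$ and an integer $N$ such that
\begin{equation}\label{estimate}
 \|f\|_{1/2}^2\le C\left(\eta_\delta(f)+\|P_N(f-f^{\Gc})\|_0^2\right)
\end{equation}
for every $f$ satisfying \eqref{scale} and $\|f\|_{\Lip}\le\kappa$.
\end{theorem}

\begin{corollary}\label{unique}
Let $E$ be nondegenerate, let $\Omega_f$ be invariant under $\Gc$, and let $\|f\|_{\Lip}$ be sufficiently small. If
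$\sigma(\Omega_f)\setminus(-\delta,\delta)\subset\sigma(E)$,
then $\Omega_f$ is a dilation of $E$.
\end{corollary}

The corollary follows by applying \eqref{estimate} after the normalization \eqref{scale}. For small $\|f\|_{\Lip}$, the set $\sigma(\Omega_f)\setminus(-\delta,\delta)$ consists of finitely many eigenvalues, and their number is bounded in terms of $E$ and $\delta$; see Section \ref{perturb}.

\section{The spectrum of an ellipsoid. A trace inequality}

Let $\Gamma(x)=-(4\pi|x|)^{-1}$, and let $S$ be the single layer potential with this kernel. For $u\in H^1(\Omega)$ put
\begin{equation}\label{T}
 w=\Gamma*\dv(\chi_\Omega\nabla u),\qquad T_\Omega u=w|_\Omega .
\end{equation}
The field $\nabla w$ is the orthogonal projection of $\chi_\Omega\nabla u$ onto the gradients in $L^2(\R^3;\R^3)$. Hence $T_\Omega$ is self-adjoint in $H^1(\Omega)/\R$ with the scalar product $\int_\Omega\nabla u\cdot\nabla v$. Its quadratic form is $\tF_\Omega[\nabla u]$, where
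\begin{equation}\label{form}
 \tF_\Omega[F]=(2\pi)^{-3}\int_{\R^3}\Big|\Big\langle\widehat{\chi_\Omega F}(\xi),\frac{\xi}{|\xi|}\Big\rangle\Big|^2d\xi .
\end{equation}
If $u$ is harmonic, then $w=-S\pd_\nu u$, and by Green's formula the boundary value of $w$ is $(\frac12-K_\Omega)u$. Thus, on harmonic functions modulo constants, $T_\Omega$ is $\frac12-K_\Omega$; cf.\ \cite{FP,KPS}.

We recall the separation of variables for $E$, see \cite{Das,Rit}. Let $\Yc_n$ be the space of spherical harmonics of degree $n\ge1$. Put $\varrho=|A^{-1}x|^2-1$. By the maximum principle, the map $q\mapsto\Delta(\varrho q)$ is injective, so it is a bijection of the space of polynomials of degree at most $j$, for each $j$. Therefore every $\phi\in\Yc_n$ is the boundary value of a harmonic polynomial $h$ of degree $n$, $h(A\theta)=\phi(\theta)$. These polynomials form a space $\Vc_n$ of dimension $2n+1$.

Let $(L_1,L_2,L_3)=\theta\times\nabla_\theta$. The operator
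\[
 \LF=-\sum_{j=1}^3a_j^2L_j^2
\]
preserves each $\Yc_n$. For a triaxial ellipsoid, $h\in\Vc_n$ is called a \emph{Lam\'e harmonic} if $\phi$ is an eigenfunction of $\LF$ that is even or odd in each co-ordinate. For a spheroid, with $\varphi$ the longitude, the Lam\'e harmonics are the nonzero $h$ for which $\phi$ is a multiple of
\begin{equation}\label{sph}
 P_n^m(\theta_3)\cos(m\varphi+\alpha),\qquad 0\le m\le n,\quad\alpha\in\R .
\end{equation}
Every Lam\'e harmonic satisfies
\begin{equation}\label{Lame}
 \LF\phi=\beta\phi,\qquad\pd_\nu h=\gamma\,\omega^{-1}\phi,\qquad K_E\phi=\lambda\phi,\qquad T_Eh=\tau h,
\end{equation}
with constants $\beta$, $\gamma>0$ and $\tau=\frac12-\lambda\in(0,1)$. Each $\Vc_n$ has a basis of Lam\'e harmonics $h_1,\dots,h_{2n+1}$, orthonormal for the Dirichlet integral over $E$. We denote the corresponding eigenvalues by $\lambda_p$ and $\tau_p$.

\begin{lemma}\label{sum}
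For every $n\ge1$ we have $\sum_p\lambda_p=\frac12$, that is, $\sum_p\tau_p=n$. If $n$ is large enough, all $\lambda_p$ are positive.
\end{lemma}

\begin{proof}
The first statement is Martensen's theorem \cite{Mar}; we recall an argument which gives a formula needed later. The kernel of $K_E$ is the element of solid angle divided by $4\pi$. The line through $A\theta$ with direction $e$ meets $\pd E$ again at $AR_e\theta$, where $R_e$ is the reflection in the plane orthogonal to $A^{-1}e$. Hence
\begin{equation}\label{refl}
 K_E\phi(\theta)=\frac1{8\pi}\int_{S^2}\phi(R_e\theta)\,de .
\end{equation}
A reflection in a plane has trace $(n+1)-n=1$ on $\Yc_n$, so $\sum_p\lambda_p=\frac12$.

By \cite{M,MR}, $K_E$ is a classical pseudodifferential operator of order $-1$. Its principal symbol is $(4|\xi|)^{-1}$ times the normal curvature in the direction orthogonal to $\xi$, and is therefore positive. The operator $(-S)^{-1/2}K_E(-S)^{1/2}$ is self-adjoint in $L^2(\pd E)$ and has the same principal symbol and eigenvalues. By G\aa rding's inequality its quadratic form is positive on a subspace of finite codimension. Thus only finitely many eigenvalues, counting multiplicities, are nonpositive.
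\end{proof}

Polynomials are defined on every body, so $T_\Omega$ can be compressed to the space $\Vc_n$ constructed from $E$.

\begin{proposition}\label{trace}
For every $\Omega$ and every $n\ge1$, the trace of the compression of $T_\Omega$ to $\Vc_n$ does not exceed $n$.
\end{proposition}

\begin{proof}
We first show that, for $h\in\Vc_n$, each $\pd_jh$ is orthogonal in $L^2(E)$ to all polynomials $q$ of degree at most $n-2$. Write $\pd_jq=\Delta(\varrho q_1)$ with $\deg q_1\le n-3$. On $\pd E$ we have $\varrho=0$ and $\pd_\nu\varrho=2\omega$. So Green's formula and \eqref{geom} give
\[
 \int_Eq\,\pd_jh\,dx=\det A\int_{S^2}\phi\,\Big(\frac{\theta_j}{a_j}\,q(A\theta)-2\omega^2q_1(A\theta)\Big)d\theta .
\]
The expression in parentheses is a polynomial of degree at most $n-1$, so the integral vanishes.

Now identify $\R^3$ with the imaginary part of the algebra of quaternions $\HH$, with basis $e_1,e_2,e_3$, and let $D=\sum_je_j\pd_j$. Let $\Mc_j$ be the space of $\HH$-valued polynomials $F$ of degree at most $j$ with $DF=0$, and put $\Mc_{-1}=0$. These are the monogenic polynomials of Clifford analysis \cite{BDS}. The equation $DF=0$ can be solved for $\pd_3F$. Hence restriction to the plane $x_3=0$ maps $\Mc_j$ bijectively onto the $\HH$-valued polynomials of degree at most $j$ in two variables.

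Let $\Nc$ be the orthogonal complement of $\Mc_{n-2}$ in $\Mc_{n-1}$ for the real scalar product of $L^2(E;\HH)$. Then $\dim_\R\Nc=4n$. Since $D\nabla h=-\Delta h=0$, the orthogonality proved above gives $\nabla\Vc_n\subset\Nc$. Right multiplication by a unit quaternion preserves each $\Mc_j$ and is a pointwise isometry, so it preserves $\Nc$.

We now give $\Nc$ the scalar product of $L^2(\Omega;\HH)$. Formula \eqref{form}, with the Euclidean product of $\HH=\R^4$, extends $\tF_\Omega$ to a nonnegative quadratic form on $\HH$-valued fields. Let $c$ run over $1,e_1,e_2,e_3$. For a unit vector $\zeta$ we have $\langle Fc,\zeta\rangle=\langle F,\zeta\bar c\rangle$, and the four quaternions $\zeta\bar c$ form an orthonormal basis of $\HH$. By Plancherel's theorem,
\[
 \sum_c\tF_\Omega[Fc]=\int_\Omega|F|^2dx .
\]
If $\{F_i\}$ is an orthonormal basis of $\Nc$, then so is $\{F_ic\}$ for each $c$. Summing over $i$, we find that four times the trace of $\tF_\Omega$ on $\Nc$ equals $4n$. Since $\tF_\Omega\ge0$, its trace on the subspace $\nabla\Vc_n$ is at most $n$.
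\end{proof}

\section{Lipschitz perturbations of the ellipsoid}\label{perturb}

Extend $f$ from $\pd E$ to a function $\tilde f$ supported in a fixed ball, so that
\[
 \|\tilde f\|_{\Lip}\le C\|f\|_{\Lip},\qquad\|\tilde f\|_{H^1(\R^3)}\le C\|f\|_{1/2}.
\]
The standard extension, by mollification at the scale of the distance to the surface, has both properties. Put $X(x)=\tilde f(x)x$ and $\Phi(x)=x+X(x)$. For small $\|f\|_{\Lip}$, $\Phi$ is a bi-Lipschitz map of $\R^3$ and $\Phi(E)=\Omega_f$.

We use $\Phi$ to transport everything to the fixed space $H^1(E)/\R$. Its Dirichlet scalar product and norm are denoted by $(\cdot,\cdot)$ and $\|\cdot\|$. The Dirichlet product of $\Omega_f$ becomes
\[
 (u,v)_f=\int_EM\nabla u\cdot\nabla v,\qquad M=\det\Phi'\;(\Phi')^{-1}(\Phi')^{-\top}.
\]
The operator $T_{\Omega_f}$ becomes $T_f:u\mapsto w|_E$, where $w\in\dot H^1(\R^3)$ solves
\begin{equation}\label{weak}
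 \int_{\R^3}M\nabla w\cdot\nabla v=\int_EM\nabla u\cdot\nabla v\qquad\text{for all }v\in\dot H^1(\R^3).
\end{equation}
Since $|M-I|\le C\|f\|_{\Lip}$, we have
\begin{equation}\label{close}
 |(u,v)_f-(u,v)|\le C\|f\|_{\Lip}\|u\|\|v\|,\qquad\|T_f-T_E\|\le C\|f\|_{\Lip}.
\end{equation}
The same bound on $M-I$ shows that the pull-back of a harmonic function differs from the harmonic function with the same boundary values by a relative error $O(\|f\|_{\Lip})$. Together with \eqref{close} and the minimax principle, this gives the finiteness statement made after Corollary \ref{unique}.

The operator $T_f$ is close to $T_E$ only to the order $\|f\|_{\Lip}$. On a Lam\'e harmonic $h$, however, the perturbation is controlled by the weaker norm $\|f\|_{1/2}$. Define a harmonic function in $E$ by
\[
 B_hf=\dv S(f\omega^{-1}\nabla h).
\]
The operator $B_h$ is bounded from $H^{1/2}$ to $H^1(E)$.

\begin{lemma}\label{residual}
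Let $h$ be a Lam\'e harmonic, $u=h\circ\Phi$ and $r=(T_f-\tau)u$. Then
\[
 \|u-h\|\le C_h\|f\|_{1/2},\qquad\|r-B_hf\|\le C_h\|f\|_{\Lip}\|f\|_{1/2}.
\]
\end{lemma}

\begin{proof}
We allow $X$ to be any small Lipschitz field supported in a fixed ball, and write $\ell=\|X\|_{\Lip}$, $\e=\|X\|_{H^1}$. Put $\dot M=(\dv X)I-X'-X'^\top$. Taylor's formula gives
\begin{align*}
 \|u-h\|+\|M-I\|_{L^2}&\le C\e,\\
 \|u-h-X\cdot\nabla h\|+\|M-I-\dot M\|_{L^2}&\le C\ell\e .
\end{align*}
Let $w_0=-S\pd_\nu h$. The field $b=\chi_E\nabla h-\nabla w_0$ is divergence free by \eqref{T}. It is also bounded, since $w_0$ is smooth up to $\pd E$ from either side. From \eqref{weak} we obtain
\[
 \int_{\R^3}M\nabla(w-w_0)\cdot\nabla v=\int_EM\nabla(u-h)\cdot\nabla v+\int_{\R^3}(M-I)b\cdot\nabla v .
\]
It follows that $\|\nabla(w-w_0)\|_{L^2}\le C\e$. Define $\dot w\in\dot H^1(\R^3)$ by
\[
 \int_{\R^3}\nabla\dot w\cdot\nabla v=\int_E\nabla(X\cdot\nabla h)\cdot\nabla v+\int_{\R^3}\dot Mb\cdot\nabla v .
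\]
Subtracting the two equations, we get $\|\nabla(w-w_0-\dot w)\|_{L^2}\le C\ell\e$. Since $r=(w-w_0)-\tau(u-h)$ in $E$, we conclude that
\begin{equation}\label{rdot}
 \|r-\dot r(X)\|\le C\ell\e,\qquad\dot r(X):=\dot w-\tau X\cdot\nabla h .
\end{equation}

It remains to identify the linear map $\dot r$. Take a smooth $X$ and apply \eqref{rdot} to $tX$, with $\Phi_t(x)=x+tX(x)$. Let $r_t$ be the corresponding function $r$. On compact subsets of $E$ we have, modulo constants,
\[
 r_t\circ\Phi_t^{-1}=\Gamma*\dv\big((\chi_{\Phi_t(E)}-\chi_E)\nabla h\big)=t\,\dv S\big((X\cdot\nu)\nabla h\big)+o(t)
\]
in the $C^1$ norm. So $\dot r(X)=\dv S((X\cdot\nu)\nabla h)$. Both sides are continuous in $X\in H^1$, hence the equality holds for Lipschitz $X$ as well. For our field, $X\cdot\nu=f\omega^{-1}$ by \eqref{geom}.
\end{proof}

We need two properties of $B_h$. The first is the Hadamard type formula of \cite{Gr}.

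\begin{lemma}\label{B}
\emph{(i)} For a Lam\'e harmonic $h$ and $f\in H^{1/2}$,
\begin{gather}
 (B_hf,h)=\det A\int_{S^2}f\,\omega^{-2}\mu_h\,d\theta,\label{Had}\\
 \mu_h:=\omega^2\big(\tau|\nabla h|^2-(\pd_\nu h)^2\big)\big|_{\pd E}.\notag
\end{gather}
\emph{(ii)} For every $n\ge1$ and the basis $h_p$ of $\Vc_n$,
\begin{equation}\label{elliptic}
 \|f\|_{1/2}^2\le C_n\Big(\sum_p\|B_{h_p}f\|^2+\|f\|_0^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
By the jump relations, the transpose of the interior trace of $\pd_jS$ is minus its exterior trace. With $w_0=-S\pd_\nu h$, this gives
\[
 (B_hf,h)=\int_{\pd E}(B_hf)\,\pd_\nu h\,dS=\int_{\pd E}f\omega^{-1}\,\nabla h\cdot(\nabla w_0)_{\rm ext}\,dS .
\]
Inside $E$ we have $\nabla w_0=\tau\nabla h$, so $(\nabla w_0)_{\rm ext}=\tau\nabla h-(\pd_\nu h)\nu$. This proves (i).

The interior trace of $\pd_jS$ is a pseudodifferential operator of order zero with principal symbol $-\frac12(\nu_j+i\xi_j/|\xi|)$. So the map $f\mapsto B_{h_p}f|_{\pd E}$ has order zero, and by \eqref{Lame} the real part of its principal symbol is $-\frac12\gamma_p\omega^{-2}\phi_p$. The functions $\phi_p$ span $\Yc_n$ and therefore have no common zero. Thus the column formed by these operators is elliptic, and (ii) is the usual elliptic estimate.
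\end{proof}

\section{Completeness of the first variations}\label{complete}

We express $\mu_h$ through $\phi$. On $\pd E$,
\[
 \omega\,\nu\times\nabla h=A^{-1}\theta\times A^{-1}\nabla(h\circ A)=(\det A)^{-1}A(\theta\times\nabla_\theta\phi).
\]
Moreover, $\LF(\phi^2)=2\beta\phi^2-2\sum_ja_j^2(L_j\phi)^2$. Together with \eqref{Lame}, this gives
\begin{equation}\label{mu}
 \mu_h=\Big(\frac{\tau}{(\det A)^2}\big(\beta-\tfrac12\LF\big)-(1-\tau)\gamma^2\Big)\phi^2 .
\end{equation}
In particular, if $h$ has degree $n$, then $\mu_h$ is a $\Gc$-invariant polynomial on $S^2$ of degree at most $2n$.

We call $E$ \emph{nondegenerate} if the following two conditions hold.
\begin{enumerate}
\item[(N1)] Zero is not an eigenvalue of $K_E$.
\item[(N2)] For every $n\ge1$, the components in $\Yc_{2n}$ of the functions $\mu_h$, with $h$ a Lam\'e harmonic of degree $n$, span the $\Gc$-invariant part of $\Yc_{2n}$.
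\end{enumerate}

\begin{lemma}\label{dense}
Assume \emph{(N2)}. If a $\Gc$-invariant function $g\in H^{1/2}$ satisfies \eqref{scale} and $(B_hg,h)=0$ for all Lam\'e harmonics $h$, then $g=0$.
\end{lemma}

\begin{proof}
The group $\Gc$ contains $x\mapsto-x$, so invariant spherical harmonics have even degree. By (N2) and induction on the degree, the constant $1$ and the functions $\mu_h$ span all invariant polynomials on $S^2$. By \eqref{scale} and \eqref{Had}, the invariant function $g\omega^{-2}$ is orthogonal to all of them.
\end{proof}

It remains to justify the list given before Theorem \ref{main}.

\subsection{Spheroids}
Let $a_1=a_2=a$ and $a_3=c$. On spherical harmonics of degree $l$ and order $j$, the operator $\LF$ is the multiplication by $a^2l(l+1)+(c^2-a^2)j^2$. Take $\phi$ as in \eqref{sph}. On harmonics of degree $2n$ and order $2m$, the operator in \eqref{mu} is then the multiplication by
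\begin{equation}\label{negative}
 -\frac{\tau}{a^4c^2}\big(a^2(n^2-m^2)+c^2m^2\big)-(1-\tau)\gamma^2<0 .
\end{equation}
Next,
\[
 \phi^2=\tfrac12(P_n^m)^2+\tfrac12(P_n^m)^2\cos(2m\varphi+2\alpha),
\]
and $(P_n^m(t))^2$ is $(1-t^2)^m$ times a polynomial of exact degree $2n-2m$. For $m=0$, it follows from \eqref{negative} that the component of $\mu_h$ in $\Yc_{2n}$ is a nonzero multiple of $P_{2n}^0$. For $m\ge1$, it is a nonzero multiple of $P_{2n}^{2m}\cos(2m\varphi+2\alpha)$ plus a multiple of $P_{2n}^0$.

These components span all harmonics of degree $2n$ and even order, which are exactly the $\Gc$-invariant ones. So (N2) holds for every spheroid. We note for later use that the components with $\alpha=0$ span the $(n+1)$-dimensional subspace of $\Yc_{2n}$ consisting of functions even in each co-ordinate.

By \eqref{refl}, the eigenvalue belonging to \eqref{sph} is a real analytic function of $c/a\in(0,\infty)$. It equals $(4n+2)^{-1}$ for $c=a$. Hence (N1) fails for at most countably many ratios.

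For a prolate spheroid all eigenvalues are positive, cf.\ \cite{AA}. Here is a short argument. The interior and exterior radial solutions are the Legendre functions $P=P_n^m(t)$ and $Q=Q_n^m(t)$, $t>1$. In the variable $s$ with $ds=dt/(t^2-1)$, they solve $y_{ss}=Vy$, where $V=n(n+1)(t^2-1)+m^2$ is increasing. So $y_s^2-Vy^2$ is strictly decreasing. It tends to zero as $t\to1$ for $y=P$, and as $t\to\infty$ for $y=Q$. Therefore $|P_s/P|<\sqrt V<|Q_s/Q|$. Since $\tau/(1-\tau)=|P_s/P|/|Q_s/Q|$, we get $\tau<\frac12$.

\subsection{Triaxial ellipsoids}
After renumbering the axes, every triaxial ellipsoid corresponds to a point of the convex open set
\[
 \Uc=\{(a_1,a_2,a_3):\ a_1>a_3>0,\ a_2>a_3\},
\]
which also contains the oblate spheroids. Fix $n$. According to the parities in the three co-ordinates, $\Yc_n$ splits into at most four subspaces. Each is spanned by the functions $P_n^m\cos m\varphi$, or by the functions $P_n^m\sin m\varphi$, with $m$ of a fixed parity. In these bases $\LF$ is tridiagonal, and its entries adjacent to the diagonal are nonzero multiples of $a_1^2-a_2^2$. For $a_1=a_2$ it is diagonal, with distinct entries. So everywhere in $\Uc$ the spectrum of $\LF$ on each subspace is simple.

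Consequently, $\beta$ and the normalized eigenfunctions $\phi$ can be chosen real analytic on $\Uc$. The polynomial $h$ is found from $\phi$ by solving an invertible linear system, so $h$ and $\gamma$ are analytic. The eigenvalue $\lambda$ is analytic by \eqref{refl}, and then so is $\mu_h$ by \eqref{mu}.

Form the $(2n+1)\times(n+1)$ matrix of the components of the functions $\mu_h$ along $P_{2n}^{2m}\cos2m\varphi$, $0\le m\le n$. At an oblate spheroid it has rank $n+1$, as noted above. So one of its maximal minors is an analytic function on $\Uc$ which does not vanish identically. No eigenvalue $\lambda$ vanishes identically either, since it tends to $(4n+2)^{-1}$ as $E$ tends to a ball. Thus (N1) and (N2) hold for all triaxial ellipsoids outside the zero sets of countably many nontrivial analytic functions. The union of these sets has measure zero and is of the first category.

\section{Proof of the main theorem}

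Suppose that Theorem \ref{main} fails. Then there are functions $f_k$, $k\ge2$, which satisfy \eqref{scale} and
\begin{equation}\label{contra}
 \|f_k\|_{\Lip}\le\frac1k,\qquad\eta_k+\|P_k(f_k-f_k^{\Gc})\|_0^2<\frac{\e_k^2}k,
\end{equation}
where $\eta_k=\eta_{1/k}(f_k)$ and $\e_k=\|f_k\|_{1/2}\to0$. After passing to a subsequence, $f_k/\e_k$ converges to some $g$ weakly in $H^{1/2}$ and strongly in $L^2$. The function $g$ satisfies \eqref{scale}, and it is $\Gc$-invariant by \eqref{contra}. From now on we drop the index $k$. The symbols $O$ and $o$ refer to $k\to\infty$, with the Lam\'e harmonics fixed.

\subsection{The weak limit vanishes}
Fix a Lam\'e harmonic $h$, and let $u,r$ be as in Lemma \ref{residual}. By (N1), $\lambda\ne0$. So there is $d>0$ such that the rest of $\sigma(E)$, including the point $0$, lies at distance at least $2d$ from $\lambda$. By the definition of $\eta$, for large $k$ every point of $\sigma(\Omega_f)$ lies either within $\eta$ of $\lambda$ or at distance at least $d$ from it.

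The function $u$ is the pull-back of a harmonic function. On the space of such functions, $T_f$ is self-adjoint for $(\cdot,\cdot)_f$, and its spectrum is contained in $\frac12-\sigma(\Omega_f)$. Write $u=\psi+z$, where $\psi$ is the spectral projection of $u$ for the interval $[\tau-\eta,\tau+\eta]$. We have $\|r\|=O(\e)$ by Lemma \ref{residual}, and $\eta=o(\e^2)$. So the spectral theorem gives
\begin{equation}\label{split}
\begin{gathered}
 \|z\|=O(\e),\qquad\|(T_f-\tau)z-r\|=o(\e^2),\\
 (r,u)_f=(r,z)_f+o(\e^2).
\end{gathered}
\end{equation}
In particular, $(r,u)_f=O(\e^2)$. On the other hand, Lemma \ref{residual} and \eqref{close} give $(r,u)_f=(B_hf,h)+o(\e)$. Dividing by $\e$, we obtain $(B_hg,h)=0$. This holds for every $h$, so $g=0$ by Lemma \ref{dense}.

\subsection{The contribution of high frequencies}
Since $g=0$, the harmonic functions $B_hf/\e$ tend weakly to zero. On harmonic functions $T_E=\frac12-K_E$, and $K_E$ is compact. Therefore $\|(T_E-\frac12)B_hf\|=o(\e)$. By Lemma \ref{residual} and \eqref{close}, it follows that
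\[
 \|(T_f-\tau)r-\lambda r\|=o(\e).
\]
We take the scalar product with $z$ and use \eqref{split}:
\[
 \lambda(r,z)_f=\big(r,(T_f-\tau)z\big)_f+o(\e^2)=(r,r)_f+o(\e^2).
\]
Consequently,
\begin{equation}\label{second}
 (r,u)_f=\lambda^{-1}\|B_hf\|^2+o(\e^2).
\end{equation}

\subsection{Application of the trace inequality}
By Lemma \ref{sum}, we can fix $n$ so that $\lambda_p>0$ for all $p=1,\dots,2n+1$. Let $u_p,r_p$ correspond to the orthonormal basis $h_p$ of $\Vc_n$. The symmetric difference of $\Omega_f$ and $E$ has measure $O(\e)$. Hence the Gram matrix
\[
 G_{pq}=(u_p,u_q)_f=\int_{\Omega_f}\nabla h_p\cdot\nabla h_q
\]
and its inverse $(G^{pq})$ are both equal to $I+O(\e)$. Also, by the weak convergence,
\[
 (r_p,u_q)_f=(B_{h_p}f,h_q)+o(\e)=o(\e).
\]
Since $(T_fu_p,u_q)_f=\tau_pG_{pq}+(r_p,u_q)_f$ and $\sum_p\tau_p=n$, the trace of the compression of $T_{\Omega_f}$ to $\Vc_n$ equals
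\[
 \sum_{p,q}G^{pq}(T_fu_p,u_q)_f=n+\sum_p(r_p,u_p)_f+o(\e^2).
\]
By Proposition \ref{trace}, this trace is at most $n$. Together with \eqref{second}, we get
\[
 \sum_p\lambda_p^{-1}\|B_{h_p}f\|^2\le o(\e^2).
\]
All $\lambda_p$ are positive, so $\|B_{h_p}f\|=o(\e)$ for each $p$. Moreover, $\|f\|_0=o(\e)$, because $g=0$. Now \eqref{elliptic} gives $\e^2=o(\e^2)$. This contradiction proves Theorem \ref{main}. \qed

\begin{remark}\label{sharp}
The order of the estimate \eqref{estimate} cannot be improved. Fix $\delta$, and let $f\omega^{-2}$ be a nonzero $\Gc$-invariant spherical harmonic of high degree. By \eqref{Had}, which holds on a whole eigenspace with the same proof, the first variations of the eigenvalues with $|\lambda|\ge\delta/2$ are given by integrals of $f\omega^{-2}$ against polynomials of bounded degree. So they all vanish, and analytic perturbation theory gives $\eta_\delta(tf)=O(t^2)$ as $t\to0$.
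\end{remark}

\section{Conclusion}

The symmetry and condition (N2) were used only to show that the weak limit $g$ vanishes, and the rest of the proof needs only $\lambda_p>0$ for one degree $n$. So the same argument gives the estimate
\[
 \|f\|_{1/2}^2\le C\big(\eta_\delta(f)+\|P_Nf\|_0^2\big)
\]
for \emph{every} ellipsoid and all $f$ that are small in the Lipschitz norm. The mechanism is absent in the plane, where the two eigenvalues of each degree of an ellipse add up to zero.

Three questions remain open.
\begin{enumerate}
\item Can the symmetry assumption be removed from Corollary \ref{unique}? Asymmetric deformations do not change simple eigenvalues to the first order, so a new argument is needed.
\item Does (N2) hold for every triaxial ellipsoid?
\item Is Theorem \ref{main} true for the NP operator of elasticity? There the eigenvalues accumulate at three points, and the signs of the symbols introduced in \cite{Roz} should take over the role of Lemma \ref{sum}.
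\end{enumerate}

\end{document}
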